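# Hybrid quantum circuits: The exact capacity of a spin-ensemble memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polarized spin ensemble coupled to a lossy superconducting resonator can serve as the memory of a quantum processor. This article determines the best such memory over all controls of the resonator, including nonlinear operations, squeezing, measurement, and feedback. In the linear regime of the spins, every write–store–read protocol factors through one set of pure-loss channels, and an explicit Gaussian protocol approaches these channels. This gives the exact quantum capacity for any line shape. The optimal protocol goes beyond all passive protocols in three ways. It needs only a large cooperativity $C_0$, and not strong coupling. It stores states in a Gaussian line of width $\sigma$ for a time $(2/\pi\sigma)\sqrt{2\ln C_0}$ without refocusing pulses, whereas passive protocols fail before $2.1/\sigma$. In a spin-echo memory, it replaces the write time $1/g$ by $\kappa/g^2$, where $g$ is the collective coupling and $\kappa$ is the resonator loss rate.

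## I. INTRODUCTION

Hybrid quantum circuits divide the work of a quantum computer between a fast superconducting (SC) processor and a long-lived microscopic memory. In the architecture reviewed by Xiang *et al.* (2013), a resonator exchanges photons with $N$ spins at a collective rate $g\propto\sqrt N$. The design rule is to reach strong coupling, and devices are compared by their cooperativity. Inhomogeneous broadening of the spins is the main obstacle. It contributed to the low fidelity, about 10%, of the transfer demonstrated by Kubo *et al.* (2011).

Much work has since been devoted to this obstacle. Bensky *et al.* (2012) optimized a spectral selection of the spins, in a spirit close to the optical analysis of Gorshkov *et al.* (2007). Afzelius *et al.* (2013), Julsgaard *et al.* (2013), and Julsgaard and Mølmer (2013) developed spin-echo memories. Krimer *et al.* (2017) and Gupta *et al.* (2026) optimized the drive and the frequency of the resonator. Bernád *et al.* (2024) and Greggio *et al.* (2025) optimized a time-dependent resonator linewidth, and the latter obtained an efficiency bound that is met only by slow pulses. Churilov (2026) derived bandwidth limits for passive multiresonator memories.

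These results concern particular families of protocols based on the exchange of excitations. A SC processor can do more, since it can also squeeze and measure. Such resources are known to repair weak interactions between individual modes (Marek and Filip, 2010; Zhang *et al.*, 2018; Lau and Clerk, 2019). To our knowledge, the limit that they can reach in a broadened ensemble with a lossy resonator has not been determined.

Here we find this limit and give a protocol that attains it. We also bound all passive protocols, so that the improvement can be stated precisely. Table I summarizes the comparison.

**TABLE I.** Efficiency $\eta$ and quantum capacity $Q$ of a spin-ensemble memory. Here $T$ is the storage time, $\tau$ is the duration of the write and read stages, $\Gamma$ is the Lorentzian linewidth, and $C_0$ is the peak cooperativity.

| Memory | Passive protocols | Optimum over all controls |
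|---|---|---|
| Lorentzian line, no refocusing | $Q>0$ requires $g>2.1\,\Gamma$ | $Q>0$ at $T=0$ exactly when $C_0>16+12\sqrt2$, for any $g/\Gamma$ |
| Gaussian line, no refocusing | $Q=0$ for $T\ge2.1/\sigma$, for every $C_0$ | $Q>0$ up to $T=[(2/\pi)\sqrt{2\ln C_0}+o(1)]/\sigma$ |
| Spin echo | $\eta\le\sin^4(g\tau)$ for $g\tau\le\pi/2$ | $\eta\approx1$ once $\tau\gg\kappa/g^2$ and $C_0\gg1$ |

We first describe the circuit and the allowed protocols. We then prove the general result and apply it to storage without and with refocusing.

## II. ELEMENTS OF THE HYBRID MEMORY

### A. Spins and resonator

We set $\hbar=1$ and work in a frame rotating at the center of the spin line. The spins are polarized and weakly excited, so they behave as oscillators with frequencies $\omega_j$ and couplings $g_j$. Let $g^2=\sum_jg_j^2$, let $\rho(\omega)$ be the normalized frequency distribution weighted by $g_j^2$, and let $\chi(t)=\int\rho(\omega)e^{-i\omega t}d\omega$. Homogeneous broadening is treated as linear damping and is included in $\rho$.

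The resonator mode $a$ loses energy at an intrinsic rate $\kappa>0$ to a Markovian bath. We call the spins and baths together the *environment*, and we assume that it starts in its vacuum. In the interaction picture of the environment, the Hamiltonian is

$$H(t)=H_c(t)+a^\dagger b(v_t)+a\,b^\dagger(v_t).\tag{1}$$

Here $H_c(t)$ is an arbitrary Hamiltonian of the resonator and the processor. The operator $b(v)$ annihilates the environment mode $v$, with $[b(v),b^\dagger(v')]=\langle v,v'\rangle$. The modes that couple to the resonator at different times have the overlap

$$\langle v_t,v_{t'}\rangle=\kappa\,[\delta(t-t')+K(t,t')].\tag{2}$$

The first term comes from resonator loss, and the positive kernel $K$ comes from the spins. For freely precessing spins,

$$K(t,t')=\frac{g^2}{\kappa}\chi(t-t')=\int\frac{d\omega}{2\pi}\,C(\omega)e^{-i\omega(t-t')},\qquad C(\omega)=\frac{2\pi g^2\rho(\omega)}{\kappa}.\tag{3}$$

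We write $C_0=\max_\omega C(\omega)$. For a Lorentzian line of full width $\Gamma$, $C_0=4g^2/\kappa\Gamma$. This is the cooperativity of Xiang *et al.* (2013), with their decay rates read as half widths.

Any prescribed linear, number-conserving motion of the spins changes only $K$. Examples are field gradients and pairs of ideal $\pi$ pulses applied while the resonator is decoupled. We assume that $K$ is continuous during the write and read stages.

### B. Memory protocols

A protocol has three stages.

1. During the write window $w=[-\tau,0]$, the processor holds the input state and applies any $H_c(t)$. Measurements and feedback are included by enlarging the processor.
2. At $t=0$, the quantum states of the processor and resonator are discarded, and only a classical record is kept. The resonator is decoupled from the spins until $t=T$.
3. During the read window $r=[T,T+\tau]$, a freshly prepared processor and resonator apply any control, which may depend on the record.

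The second stage ensures that the quantum information is stored in the ensemble. It excludes cavity protection (Diniz *et al.*, 2011; Kurucz *et al.*, 2011), in which part of the state remains in the resonator.

### C. Passive protocols

We call a protocol *passive* if $H_c$ is linear and number conserving, with all auxiliary modes initially in vacuum. This class includes arbitrary tunable detunings, couplers, and matching networks. It also describes the resonant or dispersive exchange of a single excitation with SC qubits. A passive protocol is a pure-loss channel. Its efficiency $\eta_p$ is the probability of returning one input excitation.

In the single-excitation sector, freely precessing spins have a wave function $\psi\in L^2(\rho)$ that obeys

$$\dot\psi=-i\omega\psi+u(t)\,e_0,\qquad u=-igA,\qquad |A|^2+\|\psi\|^2\le1.\tag{4}$$

Here $e_0\equiv1$ is the bright mode, $A$ is the resonator amplitude, and $\psi(-\tau)=0$.

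Propagating the desired output state backward gives a second solution $(\tilde\psi,\tilde u)$ of Eq. (4), with $\tilde\psi(T+\tau)=0$. Only the spin components of the two solutions overlap. Therefore $\eta_p=|M|^2$, where

$$M=-\int_r dt'\int_w dt\;\tilde u^*(t')\,\chi(t'-t)\,u(t).\tag{5}$$

## III. THE OPTIMAL MEMORY

### A. Equivalent channel and capacity

Let $K_{ww}$, $K_{rr}$, and $K_{rw}$ be the integral operators obtained by restricting $K$ to the indicated windows. Define

$$S=(1+K_{rr})^{-1/2}K_{rw}(1+K_{ww})^{-1/2}.\tag{6}$$

This is a Hilbert–Schmidt operator. Denote its singular values by $s_1\ge s_2\ge\cdots$, and put $\eta_k=s_k^2$. Positivity and boundedness of $K$ give $s_1<1$. Let $\Lambda_\eta$ be the single-mode pure-loss channel of transmissivity $\eta$.

***Theorem 1*** —

*(a) Every protocol implements a channel of the form*

$$\sum_m\mathcal D_m\circ\Big(\bigotimes_k\Lambda_{\eta_k}\Big)\circ\mathcal E_m,\tag{7}$$

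*where $\{\mathcal E_m\}$ is an encoding instrument with classical outcome $m$ and the $\mathcal D_m$ are decoding channels.*

*(b) For every $n$, Gaussian protocols approach $\bigotimes_{k\le n}\Lambda_{\eta_k}$ arbitrarily closely.*

Thus $\eta_1$ is the optimal efficiency. Singular values have been used before to count the modes of a given memory protocol (Nunn *et al.*, 2008). The operator (6) instead depends only on the device and describes all protocols at once.

The quantum capacity of $\Lambda_\eta$ at unbounded energy is $\max\{0,\log_2[\eta/(1-\eta)]\}$, and these capacities add for $\eta\ge1/2$ (Wolf *et al.*, 2007). Any $\eta_k<1/2$ can be raised to $1/2$ without changing the sum. Forward classical communication does not increase quantum capacity (Barnum *et al.*, 2000). With coding over many independent memories, the number of qubits stored per memory is therefore

$$Q=\sum_k\max\Big\{0,\ \log_2\frac{\eta_k}{1-\eta_k}\Big\}.\tag{8}$$

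The memory may also be used to share entanglement with a remote node, assisted by two-way classical communication. The corresponding capacity of $\Lambda_\eta$ is $-\log_2(1-\eta)$, which adds over parallel modes (Pirandola *et al.*, 2017). Hence

$$Q_2=-\sum_k\log_2(1-\eta_k).\tag{9}$$

### B. Upper bound

Write $v[f]=\int f(t)v_t\,dt$. Let $\mathcal W$ and $\mathcal R$ be the spaces of modes $v[f]$ with $f\in L^2(w)$ and $f\in L^2(r)$, respectively.

By Eq. (2), the map $f\mapsto v[\kappa^{-1/2}(1+K_{ww})^{-1/2}f]$ is unitary from $L^2(w)$ onto $\mathcal W$. The analogous map is unitary onto $\mathcal R$. The windows do not overlap, so the delta function does not contribute to products between the two spaces. Hence $S$ represents the orthogonal projection from $\mathcal W$ to $\mathcal R$.

Its singular vectors give orthonormal modes $w_k\in\mathcal W$ and $r_k\in\mathcal R$ with

$$r_k=s_kw_k+\sqrt{1-s_k^2}\;n_k,\tag{10}$$

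where $n_k\perp\mathcal W$. From $\langle r_k,r_l\rangle=\delta_{kl}$ it follows that the $n_k$ are orthonormal. Any vector of $\mathcal R$ orthogonal to all the $r_k$ is orthogonal to $\mathcal W$, and thus also to all the $n_k$.

During the write stage, Eq. (1) contains only environment modes in $\mathcal W$. Whatever $H_c$ is, the modes orthogonal to $\mathcal W$ remain in vacuum. The write stage therefore produces a record $m$ and a state of the modes in $\mathcal W$. This defines $\mathcal E_m$.

Likewise, the read stage acts only on $\mathcal R$. By Eq. (10), $b(r_k)$ is the output of a beam splitter of transmissivity $s_k^2$, with input $b(w_k)$ and vacuum in the other port. The remaining modes of $\mathcal R$ are in vacuum. The action of the reader on these modes defines $\mathcal D_m$. This proves part (a).

### C. A protocol that attains the bound

The modes $w_k$ and $r_k$ have components in the loss bath as well as in the spins. We first show that the processor can nevertheless displace them exactly. We then turn these displacements into state transfer.

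*Controlled displacement* — Give the processor two oscillators $c_k,d_k$ for each $k\le n$, and put $\alpha_k=c_k+d_k^\dagger$. All the $\alpha_k$ and $\alpha_k^\dagger$ commute. Choose

$$H_c(t)=\sum_k\epsilon_k(t)\,\alpha_k\,a^\dagger+\text{H.c.}\tag{11}$$

This combines beam-splitter and two-mode-squeezing couplings of equal strength. The $\alpha_k$ are conserved and can be treated as numbers, so Eq. (1) describes a linearly driven system. Its classical resonator and environment amplitudes obey

$$i\dot A=\sum_k\epsilon_k\alpha_k+\langle v_t,\beta\rangle,\qquad i\dot\beta=A\,v_t.\tag{12}$$

Let $U_0$ be the undriven evolution and $D$ the displacement operator. The driven evolution can be written in either of the forms

$$U=e^{i\Phi}D(X_f)\,U_0=e^{i\Phi}\,U_0\,D(-X_i).\tag{13}$$

Here $X_f$ is the final value of the classical solution that starts at zero, and $X_i$ is the initial value of the solution that ends at zero. The phase $\Phi$ is a known Hermitian quadratic form in the $\alpha_k$. The processor cancels it with a Gaussian gate.

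Suppose that $w_k=v[f_k]$ and $r_k=v[\tilde f_k]$, with smooth envelopes supported inside their windows. Such envelopes are dense, so orthonormal families of this kind approximate the singular vectors as closely as desired. Apply the drives

$$\epsilon_k(t)=-\dot f_k-\frac\kappa2f_k-\kappa\int_{-\tau}^tK(t,t')f_k(t')\,dt'\qquad\text{(write)},\tag{14}$$

$$\epsilon_k(t)=-\dot{\tilde f}_k+\frac\kappa2\tilde f_k+\kappa\int_t^{T+\tau}K(t,t')\tilde f_k(t')\,dt'\qquad\text{(read)}.\tag{15}$$

Substitution in Eq. (12) gives the solutions

$$A=i\sum_k\alpha_kf_k,\qquad\beta=\sum_k\alpha_k\int_{-\tau}^tf_k(t')v_{t'}\,dt'\qquad\text{(write)},$$

$$A=i\sum_k\alpha_k\tilde f_k,\qquad\beta=-\sum_k\alpha_k\int_t^{T+\tau}\tilde f_k(t')v_{t'}\,dt'\qquad\text{(read)}.$$

In both cases $A$ vanishes at the ends of the window. Thus $X_f=\sum_k\alpha_kw_k$ for writing, and $-X_i=\sum_k\alpha_kr_k$ for reading.

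For writing we use the first form in Eq. (13), where $U_0$ acts on the vacuum and leaves it unchanged. For reading we use the second form, where $U_0$ acts last and only on systems that are discarded. In both stages the effective gate is therefore

$$\prod_k\exp(\alpha_kb_k^\dagger-\alpha_k^\dagger b_k),$$

with $b_k=b(w_k)$ or $b_k=b(r_k)$, respectively.

*Writing* — The next two steps adapt continuous-variable interface schemes based on quantum-nondemolition coupling (Hammerer *et al.*, 2010; Marek and Filip, 2010). Dropping the index $k$, the gate acts as

$$b\to b+\alpha,\qquad c\to c-b-\frac\alpha2,\qquad d^\dagger\to d^\dagger+b+\frac\alpha2.\tag{16}$$

The operator $\nu=(d^\dagger-c)/2$ commutes with its adjoint and can be measured by two homodyne detections. By Eq. (16), the output operators are

$$\nu'=b+d^\dagger,\qquad b'=c+\nu'.\tag{17}$$

Place the input in $c$, leave $d$ in vacuum, and measure $\nu'$. The outcome $m$ is independent of the input. Mode $b$ is left in the input state displaced by $m$. After the loss (10) this displacement becomes $s_km$, which the reader subtracts using the record.

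*Reading* — With a fresh pair $c,d$, Eq. (16) gives

$$c'=-b-\nu.\tag{18}$$

Prepare the pair in a two-mode squeezed vacuum with $\langle\nu^\dagger\nu\rangle=e^{-2\zeta}/4$. Up to a sign, $c'$ then equals $b$ with added classical Gaussian noise of $e^{-2\zeta}/4$ quanta. Letting the squeezing $\zeta$ grow proves part (b).

## IV. STORAGE WITHOUT REFOCUSING

### A. Arbitrary line shapes

In this section the spins precess freely, and we assume $\int(1+|t|)|\chi(t)|\,dt<\infty$. Enlarging the windows enlarges $\mathcal W$ and $\mathcal R$, so the $s_k$ increase to their values at $\tau=\infty$. We work in this limit. Define

$$L(\omega)=\ln[1+C(\omega)],\qquad\ell(t)=\int\frac{d\omega}{2\pi}L(\omega)e^{-i\omega t},\qquad h(\omega)=\exp\int_0^\infty\ell(t)e^{i\omega t}dt.\tag{19}$$

The Wiener–Lévy theorem gives $\ell\in L^1$. Hence $h$ and $1/h$ are bounded and analytic in the upper half plane, and $|h|^2=1+C$ on the real axis. The phase of $h$ is

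$$\varphi(\omega)=\frac1{2\pi}\,\mathrm P\!\!\int\frac{L(\omega')}{\omega-\omega'}\,d\omega'.\tag{20}$$

Write $\Theta=h/h^*=e^{2i\varphi}=1+\int\theta(t)e^{i\omega t}dt$.

***Theorem 2*** — *The $s_k$ are the singular values of the Hankel operator with kernel $\theta(T+t+t')$, where $t,t'>0$. Moreover,*

$$Q_2\ln2=\int_0^\infty t\,|\ell(t)|^2dt-T\ell(0)-\ln\det(1-G_T),\tag{21}$$

*where $G_T$ is the convolution operator with symbol $C/(1+C)$, restricted to $[0,T]$. At $T=0$ only the first term remains.*

The $s_k$ are thus the canonical correlations between the past and future of a stationary process with spectrum $1+C$. Their Hankel representation is classical (Jewell and Bloomfield, 1983; Peller, 2003). Equation (21) is a form of the Borodin–Okounkov identity (Borodin and Okounkov, 2000; Basor and Chen, 2003). We include short derivations.

*Hankel operator* — Put $\hat f(\omega)=\int f(t)e^{i\omega t}dt$. Let $P_+$ and $P_-$ project onto the spaces $\mathcal H_+$ and $\mathcal H_-$ of transforms of functions supported on $t>0$ and $t<0$.

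The map $v[f]\mapsto\sqrt\kappa\,|h|\hat f$ is an isometry into $L^2(d\omega/2\pi)$. Since $h\mathcal H_+=\mathcal H_+$ and $h^*\mathcal H_-=\mathcal H_-$, it sends $\mathcal W$ to $e^{i\varphi}\mathcal H_-$ and $\mathcal R$ to $e^{i\omega T-i\varphi}\mathcal H_+$. Consequently, $S$ is unitarily equivalent to

$$P_+\,e^{-i\omega T}\,\Theta\,P_-,\tag{22}$$

which has the stated kernel.

*Determinant* — For a set of times $I$, let $Z(I)=\det(1+K|_I)$, with $K$ given by Eq. (3). For finite windows, taking Schur complements gives

$$Z(w\cup r)=Z(w)Z(r)\prod_k(1-\eta_k),\qquad Z([-\tau,T+\tau])=Z(w\cup r)\det\Sigma_\tau.\tag{23}$$

The operator $\Sigma_\tau$ acts on $L^2(0,T)$. Its quadratic form is the minimum of the form of $1+K$ over all extensions of a function to $w\cup r$.

Thus $\Sigma_\tau-1$ is positive and trace class, and it decreases with $\tau$. It therefore converges in trace norm. The inverse of $\Sigma_\infty$ is the restriction of the whole-line operator $(1+K)^{-1}$, which is $1-G_T$.

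Under our assumptions, the Kac–Akhiezer formula (Kac, 1954; Akhiezer, 1964; Böttcher and Silbermann, 2006) states that

$$\ln Z([0,\tau])=\tau\ell(0)+\int_0^\infty t\,|\ell(t)|^2dt+o(1).$$

Inserting this in Eq. (23) and letting $\tau\to\infty$ proves Eq. (21).

*Lines with rapidly decaying wings* — Suppose that $\int\ln\rho(\omega)\,d\omega/(1+\omega^2)=-\infty$. By Krein's theorem (Dym and McKean, 1976), the transforms $\hat f$ of smooth pulses supported in any fixed half line are then dense in $L^2(\rho)$.

Any $n$ orthonormal spin modes can therefore be approximated both by write pulses and by read pulses. The loss components of these pulses have squared norms $\kappa\|f\|^2$, which vanish with $\kappa$. Hence $\eta_n\to1$ as $\kappa\to0$, for every fixed $n$ and $T$. For such lines, inhomogeneous dephasing alone sets no limit on the storage time.

### B. Lorentzian lines

***Theorem 3*** — *For a Lorentzian line of full width $\Gamma$, only $\eta_1$ is nonzero, and*

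$$\eta_1=\left(\frac{\sqrt{1+C_0}-1}{\sqrt{1+C_0}+1}\right)^2e^{-\Gamma T}.\tag{24}$$

*For $g>\Gamma/4$, every passive protocol obeys*

$$\eta_p\le e^{-\Gamma(T+t_0)},\qquad t_0=\frac{\arccos(\Gamma/4g)}{\sqrt{g^2-\Gamma^2/16}},\tag{25}$$

*for all $\kappa$. The bound for any given $g$ also applies to all smaller couplings.*

*Optimal efficiency* — Put $\gamma_0=\Gamma/2$ and $\gamma_1=\gamma_0\sqrt{1+C_0}$. Then $h=(\omega+i\gamma_1)/(\omega+i\gamma_0)$. The only pole of $\Theta$ in the lower half plane is at $-i\gamma_0$, and its residue gives

$$\theta(t)=2\gamma_0\,\frac{\gamma_1-\gamma_0}{\gamma_1+\gamma_0}\,e^{-\gamma_0t}\qquad(t>0).$$

The Hankel operator has rank one, and its squared norm is Eq. (24). The optimal write envelope is $f_1(t)=\sqrt{\Gamma/\kappa}\,e^{\gamma_1t}$, with its edge at $t=0$ rounded off.

*Passive bound* — The bright amplitude $z=\langle e_0,\psi\rangle$ obeys $\dot z=-\Gamma z/2+u$. Put $R^2=1-\|\psi\|^2$ and $P=2\,\mathrm{Re}(z^*u)$. Equation (4) gives

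$$\frac{d|z|^2}{dt}=P-\Gamma|z|^2,\qquad\frac{dR^2}{dt}=-P,\qquad|P|\le2g|z|R.$$

We use polar coordinates, as Khaneja *et al.* (2003) did for relaxation-limited transfer. With $|z|=\varrho\sin\vartheta$ and $R=\varrho\cos\vartheta$,

$$\frac{d\ln\varrho^2}{dt}=-\Gamma\sin^2\vartheta,\qquad\dot\vartheta\le g-\frac\Gamma4\sin2\vartheta.$$

It follows that

$$\ln\varrho^2+\int_0^\vartheta\frac{\Gamma\sin^2x}{g-(\Gamma/4)\sin2x}\,dx$$

cannot increase from its initial value of zero. It stays at zero for a resonant swap with a lossless resonator, during which $\vartheta$ sweeps through $[0,\pi/2]$. Hence $|z|$ never exceeds its maximum during that swap.

In the swap, $|z|=(g/\omega_R)e^{-\Gamma t/4}\sin\omega_Rt$, with $\omega_R=\sqrt{g^2-\Gamma^2/16}$. The maximum is $e^{-\Gamma t_0/4}$. The same argument applies to the backward solution.

For $\chi(t)=e^{-\Gamma|t|/2}$, Eq. (5) factorizes as $|M|=|\tilde z(T)|\,e^{-\Gamma T/2}\,|z(0)|$. This proves Eq. (25). A smaller coupling only tightens the constraint on $P$.

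*Comparison* — By Eqs. (8) and (24), $Q>0$ at $T=0$ exactly when

$$C_0>16+12\sqrt2\approx33.\tag{26}$$

Thus a cooperativity above one is not sufficient for storage without refocusing, and strong coupling is not necessary. Passive protocols, in contrast, need $g>2.1\,\Gamma$ even with a perfect resonator, since $\Gamma t_0>\ln2$ at $g=2.1\,\Gamma$.

For example, at $g=\Gamma/2$, $\kappa=10^{-3}\,\Gamma$, and $T=0$, no passive protocol exceeds $\eta_p=0.09$, while $\eta_1=0.88$.

As a second example, take $g/2\pi=3.5$ MHz, $\Gamma/2\pi=2$ MHz, and a 2.9 GHz resonator. These are the values of Julsgaard *et al.* (2013), here assigned to a single line. At $T=0$ the passive bound is $0.44$. The optimum is $0.65$ for a quality factor of $10^4$, and $0.96$ for a quality factor of $10^6$.

### C. Gaussian lines

Now let $C(\omega)=C_0e^{-\omega^2/2\sigma^2}$, and define

$$\Omega=\sqrt{2\ln(1+C_0)},\qquad T_*=\frac{2\Omega}{\pi\sigma},\qquad\Delta=\frac1\sigma\Big(\frac2{\pi\Omega}\Big)^{1/3}.\tag{27}$$

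***Theorem 4*** —

*(a) For all $C_0$ and $x\ge0$, the efficiency at $T=T_*+x\Delta$ satisfies $\eta_1\le\exp(-\tfrac43x^{3/2})$.*

*(b) For every $n$ and $\varepsilon>0$ there is an $x_0$ such that $\eta_n\ge1-\varepsilon$ for $T\le T_*-x_0\Delta$, once $C_0$ is sufficiently large.*

*(c) For $\sigma T\ge1$ and all $g$ and $\kappa$, every passive protocol obeys*

$$\eta_p\le\Big(2+\frac1{\sigma T}\Big)^4e^{-\sigma^2T^2}.\tag{28}$$

The quantum capacity therefore vanishes at $T=T_*+O(\Delta)$, where $\sigma T_*\to\infty$ and $\sigma\Delta\to0$ as $C_0\to\infty$. The right side of Eq. (28) is below $1/2$ for $\sigma T\ge2.1$. The ratio of the optimal to the passive storage time is thus unbounded. In the proofs we set $\sigma=1$.

*Upper bound* — Since $C(z)$ is entire, $\Theta$ continues to the lower half plane as

$$\Theta(z)=\frac{1+C(z)}{[h(z^*)^*]^2}.$$

In each strip $-y\le\mathrm{Im}\,z\le0$, the function $\Theta-1$ is bounded and is uniformly square integrable on horizontal lines. Shifting the contour shows that $\theta(t)e^{yt}$ has the transform $\Theta(\omega-iy)-1$.

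The kernel $\theta(T+t+t')$ is $e^{-yT}e^{-yt}e^{-yt'}$ times the Hankel kernel of this shifted symbol. Therefore

$$s_1\le e^{-yT}\sup_\omega|\Theta(\omega-iy)|.\tag{29}$$

We have $|1+C(\omega-iy)|\le e^{y^2/2+L(\omega)}$, and $\ln|h(\omega+iy)|^2$ is the Poisson integral of $L$. Hence

$$\ln|\Theta(\omega-iy)|\le\frac{y^2}2+\frac y\pi\int_0^\infty\frac{2L(\omega)-L(\omega+p)-L(\omega-p)}{p^2+y^2}\,dp.$$

With $q=C/(1+C)$, one finds $L''=-q+\omega^2q(1-q)\ge-1$. Also $0\le2L\le\Omega^2$. The numerator is therefore at most $\min(p^2,\Omega^2)$, and integration gives

$$\ln|\Theta(\omega-iy)|\le\frac1\pi\Big[y\Omega+(y^2+\Omega^2)\arctan\frac y\Omega\Big]\le T_*y+\frac{(\Delta y)^3}3.$$

The last step uses $(1+p^2)\arctan p\le p+2p^3/3$ for $p\ge0$. Choosing $y=\sqrt x/\Delta$ in Eq. (29) proves part (a).

*Lower bound* — Put $\omega_c=\sqrt{2\ln C_0}$, so that $\Omega-\omega_c=O(1/C_0)$. Split $L=L_0+L_1$, where

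$$L_0=\tfrac12\max(0,\omega_c^2-\omega^2),\qquad L_1=\ln\big(1+e^{-|\omega_c^2-\omega^2|/2}\big).$$

For $|\omega|\le\omega_c/2$, the contribution of $L_1$ to Eq. (20) tends to zero. Indeed, the part with $|\omega'-\omega|\le1$ is controlled by $L_1'$, which is exponentially small there. The rest is controlled by $\int L_1\le8/\omega_c$.

The contribution of $L_0$ is

$$2\varphi_0=\frac1{2\pi}\Big[2\omega_c\omega+(\omega_c^2-\omega^2)\ln\frac{\omega_c+\omega}{\omega_c-\omega}\Big]=\frac{2\omega_c\omega}\pi-\frac{2\omega^3}{3\pi\omega_c}+O\Big(\frac{|\omega|^5}{\omega_c^3}\Big).$$

Set $\omega=\xi/\Delta$ and $T=T_*+x\Delta$, with $\xi$ and $x$ fixed. As $C_0\to\infty$, the phase $2\varphi-\omega T$ tends to $-x\xi-\xi^3/3$. By dominated convergence, the rescaled operator (22) converges strongly to

$$\mathcal A_x=P_+e^{-i(x\xi+\xi^3/3)}P_-.$$

This is the Hankel operator with kernel $\mathrm{Ai}(x+t+t')$, familiar from the edge asymptotics of Toeplitz determinants (Baik *et al.*, 1999).

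As $x\to-\infty$, the factor $e^{-ix\xi}$ translates any fixed function toward $t=+\infty$. Thus $\|\mathcal A_xF\|\to\|F\|$, uniformly on the unit sphere of any fixed $n$-dimensional subspace of $\mathcal H_-$. Choose $x=-x_0$ sufficiently negative, and then choose $C_0$ sufficiently large. The min–max principle gives $\eta_n\ge1-\varepsilon$.

Decreasing $T$ only enlarges $\mathcal R$, so the same bound holds at earlier times. This proves part (b).

*Passive bound* — Both $e_0$ and $e_1=\omega e_0$ are unit vectors. Put $z_j=\langle e_j,\psi\rangle$, so that $|z_j|\le1$. Projecting Eq. (4) on $e_0$ gives $u=\dot z_0+iz_1$. For any smooth $F$, integration by parts yields

$$\Big|\int_wuF\,dt\Big|\le|F(0)|+\int_w\big(|\dot F|+|F|\big)\,dt.$$

The analogous inequality holds for $\tilde u$, with its boundary term at $T$. Applying both inequalities to Eq. (5) gives

$$|M|\le\chi(T)+2\int_T^\infty\big(|\chi'|+\chi\big)\,dt+\int_T^\infty(t-T)\big(|\chi''|+2|\chi'|+\chi\big)\,dt.$$

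Here $\chi=e^{-t^2/2}$, and $\chi''\ge0$ for $t\ge1$. For $T\ge1$, with all integrals taken over $[T,\infty)$,

$$\int|\chi'|=\int(t-T)\chi''=\chi(T),\qquad\int(t-T)|\chi'|=\int\chi\le\frac{\chi(T)}T,\qquad\int(t-T)\chi\le\frac{\chi(T)}{T^2}.$$

Hence $|M|\le(2+1/T)^2\chi(T)$, which proves part (c).

## V. STORAGE WITH REFOCUSING

Long storage times are obtained with two $\pi$ pulses, applied while the resonator is decoupled (Afzelius *et al.*, 2013; Julsgaard *et al.*, 2013). For $T\ge\tau$, ideal pulses separated by $(T+\tau)/2$ make the spin phases during the read window repeat those during the write window.

We neglect homogeneous damping within the windows, and describe its effect during storage by an amplitude factor $\lambda\le1$. After identifying the two windows, $K_{rr}=K_{ww}$ and $K_{rw}=\lambda K_{ww}$. Equation (6) then gives the following result.

***Theorem 5*** — *Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of the kernel (3) on an interval of length $\tau$. The optimal echo memory has*

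$$\eta_k=\lambda^2\Big(\frac{\mu_k}{1+\mu_k}\Big)^2.\tag{30}$$

### A. Long windows

As $\tau\to\infty$, $\mu_1$ increases to $C_0$. For continuous $F$ with $F(\mu)=O(\mu)$ at zero, Szegő's theorem (Grenander and Szegő, 1958) gives $\tau^{-1}\sum_kF(\mu_k)\to\int F[C(\omega)]\,d\omega/2\pi$. Therefore

$$\frac Q\tau\to\int\frac{d\omega}{2\pi}\max\Big\{0,\ \log_2\frac{\eta(\omega)}{1-\eta(\omega)}\Big\},\qquad\eta(\omega)=\frac{\lambda^2C(\omega)^2}{[1+C(\omega)]^2}.\tag{31}$$

For $\lambda=1$, the peak efficiency is $[C_0/(1+C_0)]^2$. Greggio *et al.* (2025) obtained this value as a bound for a Lorentzian line and a modulated resonator linewidth. It now holds for every line shape and every control of the resonator. In particular, such an echo memory can have $Q>0$ exactly when $C_0>1+\sqrt2$.

### B. Short windows

In a passive protocol, Eq. (4) gives $d\|\psi\|/dt\le g\sqrt{1-\|\psi\|^2}$. Each stage thus transfers an amplitude of at most $\sin(g\tau)$ when $g\tau\le\pi/2$, and

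$$\eta_p\le\lambda^2\sin^4(g\tau).\tag{32}$$

For the optimal protocol and a Lorentzian line, a constant trial function and the inequality $e^{-p}\ge1-p$ give

$$\mu_1\ge\frac{g^2\tau}\kappa\Big(1-\frac{\Gamma\tau}6\Big).\tag{33}$$

For $C_0\gg1$, a high efficiency therefore requires only $\tau\gg\kappa/g^2$. This time scale is shorter than the passive one by a factor of order $g/\kappa$.

Consider again the second example of Sec. IV.B, with a quality factor of $10^6$, $\lambda=1$, and $\tau=20$ ns. Equation (32) gives $\eta_p\le0.033$, whereas Eqs. (30) and (33) give $\eta_1\ge0.99$.

## VI. DISCUSSION AND CONCLUSION

We have determined the capacity of a spin-ensemble memory over all controls of its resonator. The optimum depends on the coupling and the resonator loss only through $g^2/\kappa$. It is approached with two parametric couplings per mode, homodyne detection, a squeezed pair of oscillators, and a classical record. Because the optimum does not depend on $g$ separately, a better resonator can compensate for a more dilute ensemble. This relaxes the conflict between spin concentration and coherence discussed by Xiang *et al.* (2013).

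The improvement over passive transfer comes from the resonator amplitude. Passive transfer of one excitation keeps this amplitude below one, while Eq. (11) makes it large during the pulse and returns it to zero afterward. For a Lorentzian line the displaced field reaches $(\Gamma/\kappa)\langle\alpha^\dagger\alpha\rangle$ photons, and the spins receive at most of order $\langle\alpha^\dagger\alpha\rangle$ excitations.

The results hold within the model of Sec. II, which assumes linear spins, the rotating-wave approximation, a vacuum environment, and an ideal processor. They do not cover protocols that invert the spins while the resonator is coupled. Approaching the bounds requires strong, well-calibrated pumps, and the required pump strength grows as the windows shrink.

The Gaussian-line advantage grows only as $\sqrt{\ln C_0}$. It also requires the homogeneous wings to contribute little to $C(\omega)$ near $|\omega|=\sigma\Omega$; otherwise Theorem 2 should be applied to the full line shape. Refocusing therefore remains the practical route to long storage. The most accessible gains are likely to be faster writing and the removal of the strong-coupling requirement. Finding the capacity when the pump strength is bounded remains an open problem.
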